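\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Latin hypercubes with restricted transversals]{A short construction of Latin hypercubes with restricted transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{transversal} of a Latin hypercube of order $n$ consists of $n$ cells
that differ pairwise in every coordinate and in their symbols. Child and
Wanless proved that for even $d$ and even $n\ge10$, some $d$-dimensional Latin
hypercube of order $n$ has transversals, all of which meet a single
$(d-2)$-plane. They also showed that two such planes suffice when
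$n\in\{6,8\}$, and that when $n=4$ and $d>2$ a hypercube with transversals can
have $2^d$ cells lying in none of them.

We give a short, self-contained proof of these results. For $n\ge10$ we
rearrange three rows of the addition table of $\Z_n$ and, if $4$ divides $n$,
exchange two adjacent column segments. One inequality then shows that a certain
cell lies in every transversal, and an alternating sum carries the example to
every even dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be a set of size $n$ and let $d\ge2$. A \emph{Latin hypercube} of
dimension $d$ and order $n$, indexed by $I$, is a map $H:I^d\to I$ that becomes
a bijection whenever all but one of its arguments are fixed. We write $M(d,n)$
for the set of these hypercubes. The elements of $I^d$ are \emph{cells}, and
$H(x)$ is the \emph{symbol} in the cell $x$. A \emph{$(d-2)$-plane} is the set
of cells with prescribed values in two given coordinates. A \emph{diagonal} is
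a set of $n$ cells that differ pairwise in every coordinate, and it is a
\emph{transversal} if its symbols are distinct. When $d=2$ we speak of a Latin
square, and a $(d-2)$-plane is just a cell.

Suppose that $L$ is a Latin square indexed by $\Z_n$, with $n$ even. Put
$\Delta(r,c)=L(r,c)-r-c$. Following \cite{GW}, we call a diagonal of $L$
\emph{suitable} if its $\Delta$ values add up to $n/2$ in $\Z_n$. We will use
this form of the $\Delta$ lemma of Evans \cite{Eva} and of Wanless and Webb
\cite{WW}.

\begin{lemma}[$\Delta$ lemma]\label{l:delta}
A diagonal of $L$ is suitable if and only if its symbols add up to $n/2$.
In particular, transversals are suitable.
\end{lemma}

\begin{proof}
The elements of $\Z_n$ have sum $n/2$. So the row and column indices of a
diagonal together have sum $n/2+n/2=0$.
\end{proof}

Our purpose is to give a simpler proof of the following theorem of Child and
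Wanless \cite{CW}.

\begin{thm}\label{t:main}
Let $d\ge2$ be even.
\begin{itemize}
\item[(i)] For each even $n\ge10$, some $H\in M(d,n)$ has a transversal and
  has a $(d-2)$-plane that meets every transversal.
\item[(ii)] For $n\in\{6,8\}$, some $H\in M(d,n)$ has a transversal and has
  two $(d-2)$-planes whose union meets every transversal.
\item[(iii)] If $d>2$, then some $H\in M(d,4)$ has a transversal and has
  $2^d$ cells that lie in no transversal.
\end{itemize}
\end{thm}

The difficulty is in part (i), and it is already present when $d=2$. That case
asks for a Latin square with a \emph{pinned} cell, that is, a cell common to
all of its transversals, of which there must be at least one. Such squares
were first found by Egan and Wanless \cite{EW}. Ghafari and Wanless \cite{GW}
later obtained $\lfloor n/6\rfloor$ pinned cells. They use three families of
squares, one for each even residue modulo $6$. Each family is defined by about
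a dozen cases, and its transversal by between seven and thirteen more. The
proof of (i) in \cite{CW} quotes this result and lifts it to higher dimensions
using a theorem of M.~Hall \cite{Hal}. It is also remarked in \cite{CW} that
three families from \cite{EW} would give a slightly weaker conclusion.

The proof below uses none of these results. Our squares are specified by two
cyclic permutations and at most one exchange of column segments, and the same
description covers $n=6$. The underlying techniques are known. Adding up the
extreme $\Delta$ values of the rows is the method of \cite{GW}, and for $n=10$
our square is the square $\mathcal V_{10}$ of that paper. Cavenagh and Wanless
\cite{CaW} modified $\Z_n$ along two rows about $n/4$ apart and along adjacent
columns, and bounded $\Delta$ sums as we do, in order to obtain squares with
\emph{no} transversal. What we contribute is a choice of modifications for
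which the bound fails because of a single cell, together with a transversal
through that cell. We know the families of \cite{EW} only through their
descriptions in \cite{CW,GW}, so we do not claim that our squares differ from
them for every $n$.

In \S\ref{s:squares} we build the Latin squares. In \S\ref{s:lift} we raise
the dimension, prove Theorem~\ref{t:main} and recover two of its consequences
from \cite{CW}.

\section{Squares with a pinned cell}\label{s:squares}

Let $n=4k-2$ with $k\ge2$, or $n=4k$ with $k\ge3$. This covers every even
$n\ge6$ except $n=8$, which is treated at the end of the section. Note that
$k\ge3$ whenever $n\ge10$.

In column $c$ of the addition table of $\Z_n$, the rows $0$, $1$ and $k$ hold
the symbols of $S_c=\{c,\,c+1,\,c+k\}$. We redistribute these symbols using two
permutations of $\Z_n$, each a single cycle:
\[
\alpha=\begin{cases}
(1,2,\dots,k-1,\;2k-1,\;3k-1)&\text{if }n=4k-2,\\
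(0,1,\dots,k,\;2k,\;3k)&\text{if }n=4k,
\end{cases}
\qquad
\beta=(0,\;k,k+1,\dots,n-1).
\]
The following table shows that $\alpha(c)$ and $\beta(c)$ are always distinct
elements of $S_c$.
\[
\begin{array}{c|ccc}
&c=0&1\le c<k&k\le c<n\\ \hline
\alpha(c)-c&0\text{ or }1&1\text{ or }k&0\text{ or }k\\
\beta(c)-c&k&0&1
\end{array}
\]
Let $\gamma(c)$ be the third element of $S_c$. Each symbol belongs to exactly
three of the sets $S_c$ and is used once by $\alpha$ and once by $\beta$, so
$\gamma$ is a permutation too. Hence, if we replace rows $0,1,k$ of the
addition table by $\alpha,\beta,\gamma$ respectively, we get a Latin square
$A$.

If $n=4k-2$, let $L_n=A$. If $n=4k$, then in rows $0,\dots,k-1$ of $A$,
column $k$ reads $2k,k+1,\dots,2k-1$ and column $k+1$ reads
$k+1,k+2,\dots,2k$. These two segments contain the same symbols, so exchanging
them gives a Latin square, which we take as $L_n$. For example, here are rows
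$0$ to $3$ of $L_{12}$, with their $\Delta$ values on the right (dots denote
zeros).
\[
\setlength{\arraycolsep}{3.2pt}
\left[\begin{array}{*{12}{c}}
1&2&3&4&6&5&9&7&8&0&10&11\\
3&1&2&5&4&6&7&8&9&10&11&0\\
2&3&4&6&5&7&8&9&10&11&0&1\\
0&4&5&3&7&8&6&10&11&9&1&2
\end{array}\right]
\quad
\left[\begin{array}{*{12}{r}}
1&1&1&1&2&\cdot&3&\cdot&\cdot&3&\cdot&\cdot\\
2&-1&-1&1&-1&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\
\cdot&\cdot&\cdot&1&-1&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\
-3&\cdot&\cdot&-3&\cdot&\cdot&-3&\cdot&\cdot&-3&\cdot&\cdot
\end{array}\right]
\]

The cell $(1,0)$ has $\Delta$ value $k-1$. Without it, the $\Delta$ values are
too small to add up to $\pm n/2$.

\begin{lemma}\label{l:pin}
If $n\ge10$, then every suitable diagonal of $L_n$ contains $(1,0)$.
Every suitable diagonal of $L_6$ contains $(1,0)$ or $(1,1)$.
\end{lemma}

\begin{proof}
Apart from the cell $(1,0)$, the $\Delta$ values of $A$ are represented by the
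integers
\[
0,1,k\ \text{ in row }0,\qquad
-1,0\ \text{ in row }1,\qquad
-k,1-k,0\ \text{ in row }k,
\]
and by $0$ in all other rows. Any choice of one of these integers from each
row has its sum in $[-k-1,\,k]$.

Let $D$ be a diagonal of $L_n$ that avoids $(1,0)$, and suppose that $k\ge3$.
If $n=4k-2$, then the $\Delta$ sum of $D$ is represented by an integer of
absolute value at most $k+1<2k-1=n/2$. If $n=4k$, then the exchange keeps each
symbol in its row. It adds $1$ to the $\Delta$ value of a symbol moved into
column $k$, and subtracts $1$ from that of a symbol moved into column $k+1$.
As $D$ has only one cell in each of these columns, the bound becomes
$k+2<2k=n/2$. In neither case is $D$ suitable.

If $n=6$, then $k=2$ and $(1,1)$ is the only cell of row $1$ with
$\Delta=-1$. If $D$ avoids this cell as well, then its sum lies in $[-2,2]$,
so again $D$ is not suitable.
\end{proof}

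\begin{lemma}\label{l:trans}
The square $L_n$ has a transversal.
\end{lemma}

\begin{proof}
In each row $r$ we select the cell $(r,c)$ given in the appropriate table
below. Indices are read modulo $n$. Lists of columns increase in steps of $1$,
and lists of symbols in steps of $2$. For $n=4k-2$ we use
\[
\begin{array}{c|c|c|c}
r&c&\text{columns used}&\text{symbols used}\\ \hline
1&0&0&k\\
2\le r\le k&r+k-2&k,\dots,2k-2&k+2,\dots,3k-2\\
3k-1\le r<n&r+k&1,\dots,k-1&3k,\dots,5k-4\\ \hline
0&2k-1&2k-1&3k-1\\
k<r<3k-1&r+k-1&2k,\dots,4k-3&3k+1,\dots,7k-5
\end{array}
\]
and for $n=4k$ we use
\[
\begin{array}{c|c|c|c}
r&c&\text{columns used}&\text{symbols used}\\ \hline
1&0&0&k\\
2k<r<3k&r+k&3k+1,\dots,4k-1&k+2,\dots,3k-2\\
0&2k&2k&3k\\
3k<r<4k&r+k&1,\dots,k-1&3k+2,\dots,5k-2\\ \hline
2&k&k&k+3\\
3\le r\le k&r+k-1&k+2,\dots,2k-1&k+5,\dots,3k-1\\
2k&k+1&k+1&3k+1\\
k<r<2k&r+k+1&2k+2,\dots,3k&3k+3,\dots,5k-1\\
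3k&2k+1&2k+1&5k+1
\end{array}
\]
The symbols in rows $0$ and $1$ come from $\alpha$ and $\beta$. When $n=4k$,
the cell $(2,k)$ has received the symbol $k+3$ in the exchange. Every other
selected cell still holds the symbol $r+c$. This needs comment only in row
$k$. There $\gamma(c)=c+k$ unless $\alpha$ or $\beta$ moves $c$ by $k$, and
neither does so for the selected column, which is $n/2-1$.

Both tables use each row and each column once. In each half of each table, the
symbols form a progression of length $n/2$ and difference $2$, and the two
halves have opposite parities. So each symbol is also used once.
\end{proof}

For $n=8$ we form $A$ in the same way, with $k=3$ and $\alpha=(0,1,2,5)$, and
we let $L_8=A$. Its rows $0$, $1$ and $3$, and their $\Delta$ values, are
\[
\left[\begin{array}{*{8}{c}}
1&2&5&3&4&0&6&7\\
3&1&2&4&5&6&7&0\\
0&4&3&6&7&5&1&2
\end{array}\right]
\qquad
\left[\begin{array}{*{8}{r}}
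1&1&3&\cdot&\cdot&3&\cdot&\cdot\\
2&-1&-1&\cdot&\cdot&\cdot&\cdot&\cdot\\
-3&\cdot&-2&\cdot&\cdot&-3&\cdot&\cdot
\end{array}\right].
\]

\begin{lemma}\label{l:eight}
The square $L_8$ has a transversal, and each of its suitable diagonals
contains $(1,1)$ or $(1,2)$.
\end{lemma}

\begin{proof}
Taking columns $4,1,5,0,2,6,7,3$ in rows $0,\dots,7$ gives the symbols
$4,1,7,0,6,3,5,2$. A diagonal that avoids both cells has its $\Delta$ sum in
$\{0,1,3\}+\{0,2\}+\{-3,-2,0\}\subseteq[-3,3]\cup\{5\}$, so this sum is not
$4$ modulo $8$.
\end{proof}

\section{Raising the dimension}\label{s:lift}

Let $n$ and $d$ be even and let $L$ be a Latin square indexed by $\Z_n$.
Define $H\in M(d,n)$ by
\begin{equation}\label{e:ext}
H(x_1,\dots,x_d)=L(x_1,x_2)+(x_3-x_4)+\dots+(x_{d-1}-x_d).
\end{equation}
Up to signs, this is the $\Z_n$-extension of \cite{CW}. Hall's theorem is used
there to lift an arbitrary suitable diagonal of $L$ to a transversal of $H$.
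We only need to lift a transversal, and that can be done directly.

\begin{lemma}\label{l:lift}
The first two coordinates of any transversal of $H$ form a suitable diagonal
of $L$. If $L$ has a transversal, then so does $H$.
\end{lemma}

\begin{proof}
Sum \eqref{e:ext} over a transversal of $H$. The left side gives $n/2$. Each
bracket gives $0$, because each coordinate runs through $\Z_n$. So the cells
$(x_1,x_2)$ form a diagonal of $L$ whose symbols have sum $n/2$, and
Lemma~\ref{l:delta} applies.

If $T$ is a transversal of $L$, then the cells $(r,c,r,r,\dots,r)$ with
$(r,c)\in T$ form a diagonal of $H$ with the same symbols as $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For (i) and (ii), take $L=L_n$ in \eqref{e:ext}. By Lemmas~\ref{l:trans},
\ref{l:eight} and \ref{l:lift}, $H$ has a transversal. Let $P_c$ be the
$(d-2)$-plane on which $x_1=1$ and $x_2=c$. By Lemmas~\ref{l:pin},
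\ref{l:eight} and \ref{l:lift}, every transversal of $H$ meets $P_0$ if
$n\ge10$, meets $P_0\cup P_1$ if $n=6$, and meets $P_1\cup P_2$ if $n=8$.

For (iii) we use the example and the parity argument of \cite{CW}, which
become shorter when written over the field $\F_4=\{0,1,\omega,\omega+1\}$. Let
$B=\{0,1\}^d$, and put $H(x)=x_1+\dots+x_d$ for $x\notin B$ and
$H(x)=x_1+\dots+x_d+1$ for $x\in B$. This only interchanges the symbols $0$
and $1$ in a subhypercube of order $2$, so $H$ is Latin. The elements of
$\F_4$ have sum $0$, so summing $H$ over a transversal shows that it has an
even number of cells in $B$. But two cells of $B$ that differ in every
coordinate have the same symbol, since $d$ is even. Hence no transversal meets
the $2^d$ cells of $B$. Finally, the cells $(t,\,\omega t,\,t+\omega,\,t,\dots,t)$
for $t\in\F_4$ form a diagonal outside $B$, and their symbols
$(1+\omega)t+\omega$ are distinct.
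\end{proof}

The further properties established in \cite{CW} hold for our hypercubes too.

\begin{cor}
Let $d$ and $n\ge6$ be even, and let $H$ be given by \eqref{e:ext} with
$L=L_n$. If $n\ge10$, then at least $2n^{d-1}-2n^{d-2}$ cells of $H$ lie in no
transversal, and the maximum number of disjoint transversals is $n^{d-2}$. If
$n\in\{6,8\}$, then the corresponding numbers are $n^{d-1}-2n^{d-2}$ and
$2n^{d-2}$.
\end{cor}

\begin{proof}
A transversal has exactly one cell with $x_1=1$ and exactly one with $x_2=0$.
For $n\ge10$ both must lie in $P_0$, and for $n\in\{6,8\}$ the first must lie
in one of the two planes named above. This gives the numbers of excluded cells
and the upper bounds on disjoint transversals.

Translating the last $d-2$ coordinates of the transversal in
Lemma~\ref{l:lift} gives $n^{d-2}$ disjoint transversals of $H$. For $n=6$ and
$n=8$ this number doubles, because the columns $0,1,3,2,4,5$ and
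$6,2,7,5,0,3,1,4$, taken in rows $0,1,2,\dots$, give transversals of $L_6$ and
$L_8$ disjoint from those in \S\ref{s:squares}.
\end{proof}

\section{Concluding remarks}

The construction can be summarised by the equation $k+(k-1)=2k-1$. Row $0$
supplies the first term and the pinned cell supplies the second. The total is
$n/2$ when $n=4k-2$, and when $n=4k$ the column exchange supplies the missing
$1$. We were led to these squares by the correspondence between Latin trades
and dissections into equilateral triangles, due to Dr\'apal (see \cite{DHK}),
although the proof makes no use of it.

The threshold $n\ge10$ appears as the condition $k\ge3$ in Lemma~\ref{l:pin}.
For $d=2$ it cannot be lowered to $6$ or $8$, by the computations of \cite{EW}
as reported in \cite{CW}. Our argument does not decide whether a single plane
can suffice for these two orders when $d>2$. Nor does it replace the other
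results of \cite{CW} and \cite{GW}, such as the cell-by-cell criterion for
lying in a transversal of an extension, or the existence of
$\lfloor n/6\rfloor$ pinned cells.

\end{document}
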